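\documentclass[12pt,a4paper,twoside]{amsart}
\usepackage[a4paper,left=28mm,right=28mm,top=24mm,bottom=28mm]{geometry}
\usepackage{amsmath,mathtools,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Oe}{\Omega_\e}
\newcommand{\Ge}{{\Gamma_\e}}
\newcommand{\Yp}{{Y^*}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bD}{\mathbb{D}}
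\newcommand{\bF}{\mathbb{F}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bW}{\mathbb{W}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sH}{\mathsf{H}}

\title[Error estimates for the Darcy law with memory]{Optimal error estimates for the Darcy law with memory in an evolving microstructure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Solutions of the instationary Stokes equations in a porous medium with prescribed evolving microstructure are known to converge weakly to the solution of a Darcy law with memory. We show that velocity, acceleration and pressure converge strongly whenever the data do, and we determine the rates. For limit data with one derivative in the macroscopic variable, the velocity error is of order $\sqrt\e$ in the energy norm. The pressure in $L^2$, the Darcy velocity in $H^{-1}$ and the velocity in interior subdomains converge at order $\e$. The exponents $1/2$ for the velocity and $1$ for the pressure are optimal. The estimates hold in every dimension, for Lipschitz pores, for connected solid matrices and for macroscopic domains with re-entrant edges and corners.
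\end{abstract}
\maketitle

\section{Introduction}
Swelling, deformation and mineral growth change the pores of a medium while a fluid passes through them. Effective laws replace this moving geometry by a few coefficients. Since a real medium has a small but positive pore size $\e$, one wants to know how large the resulting error is and where in the medium it occurs.

\subsection*{Goal of this work}
Let $\Oe(t)\subset\Omega\subset\R^d$ be the pore space at time $t\in(0,T)$, with pore walls $\Ge(t)$ and outer boundary $\Lambda_\e(t)$. We study
\begin{equation}\label{eq:Stokes}
\begin{aligned}
\partial_t v_\e-2\mu\e^2\div\nabla^{\mathrm s}v_\e+\nabla p_\e&=f_\e\,,\quad \div v_\e=0&&\text{in }\Oe(t)\,,\\
v_\e&=v_\Ge&&\text{on }\Ge(t)\,,\\
(-2\mu\e^2\nabla^{\mathrm s}v_\e+p_\e I)\nu&=p_{\mathrm b,\e}\,\nu&&\text{on }\Lambda_\e(t)\,,\\
v_\e(0)&=v_\e^\init&&\text{in }\Oe(0)\,.
\end{aligned}
\end{equation}
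Wiedemann and Peter \cite{WP25} proved that $(v_\e,p_\e)$ two-scale converges weakly to the solution $(v_0,p)$ of a two-pressure Stokes system on moving cells $\Yp(t,x)$. For no-slip walls, the mean velocity $v=\int_{\Yp(t,x)}v_0\dd y$ then obeys
\begin{equation}\label{eq:Darcy}
v(t)=a^\init(t)+\int_0^tK(s,t)(f-\nabla p)(s)\dd s\,,\qquad \div v=-\partial_t\Theta\,,\qquad p|_{\partial\Omega}=p_{\mathrm b}\,.
\end{equation}
Here $\Theta=|\Yp(t,x)|$ is the porosity. The columns of $K(s,t,x)$ and the vector $a^\init(t,x)$ are the means of the unforced cell flows that start from $e_i$ at time $s$ and from $v_0^\init$ at time $0$, respectively. (We keep $\mu$ inside these cell problems.) Our aim is to replace weak convergence by error bounds of optimal order.

\subsection*{Homogenisation result}
Under the assumptions of \cite{WP25} on the motion, strongly convergent data give strong convergence of the velocity, its time derivative, its scaled gradient and the pressure. Suppose in addition that the limit data have one derivative in $x$ and approximate the $\e$-scaled data to order $\e$. With the unfolding operator $\T$ and the zero extension $\tilde v_\e$ of $v_\e$, we prove
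\begin{align*}
\|\T\tilde v_\e-v_0\|_{L^\infty(0,T;L^2(\Omega\times Y))}&\le C\sqrt\e\,,\\
\|(p_\e-p_{\mathrm b,\e})-(p-p_{\mathrm b})\|_{L^2}+\|\tilde v_\e-v\|_{L^\infty(0,T;H^{-1}(\Omega))}&\le C\e\,.
\end{align*}
In reference coordinates, the first bound also holds for the acceleration and the scaled gradient in $L^2$, and it improves to $C\e$ on every $\omega\Subset\Omega$. Thus the order $\sqrt\e$ is caused by the outer boundary alone, and it does not affect the unknowns of \eqref{eq:Darcy}. The precise statements are Theorems~\ref{thm:main} and~\ref{thm:physical}. Theorem~\ref{thm:sharp} shows that the velocity and pressure rates are attained in every admissible fixed geometry. All regularity of the limit solution that we use is derived from the data.

\subsection*{Homogenisation approach}
We pull \eqref{eq:Stokes} back to a fixed domain as in \cite{WP25}. A Fourier multiplier in time turns the resulting problem into a coercive \emph{stationary} Stokes system for functions with values in $L^2(\R)$. Its adjoint has the same form, so the error can be estimated by duality. This requires second derivatives of the macroscopic pressure, which in general are not square integrable near re-entrant edges. We show that they become so after multiplication by the square root of the distance to the edges, and that this is enough.

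\subsection*{Literature overview}
For a fixed microstructure, the Darcy law with memory goes back to Lions \cite{Lio81} and was justified in \cite{All92,Mik94}. The quasi-stationary problem with evolving microstructure is treated in \cite{WP24}. Neither \cite{WP24} nor \cite{WP25} gives a rate.

The quantitative results closest to ours concern fixed pores and a no-slip condition on $\partial\Omega$. For steady flow, the rate $\e^{1/6}$ of \cite{MM96} was improved to $\sqrt\e$ by Shen \cite{She22}; see \cite{BAO25} for connected solids. Lozinski \cite{Loz26} obtains $\sqrt\e$ for Lipschitz geometries in $d=2,3$ provided that $f-\nabla p\in H^1$, and the rate $\e$ for periodic boundary conditions, where there is no boundary layer. For unsteady flow, Wang, Xu and Zhang \cite{WXZ} prove the rate $\sqrt\e$ for velocity and pressure. They assume $d=2,3$, $C^2$ boundaries, zero initial velocity and $f\in L^2(0,T;C^{1,1/2})$. In all of these works, the pressure estimate in the presence of a boundary is at best of order $\sqrt\e$. We do not know of an earlier rate for \eqref{eq:Stokes}, nor of our first-order estimates in bounded domains, even for fixed pores.

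Several tools are borrowed. The inf--sup condition based on jumps of cell means (Lemma~\ref{lem:infsup}) and an interpolant with built-in cut-off are used in \cite{Loz26}. Testing with Hilbert transforms in time, together with commutator bounds, comes from the theory of maximal regularity \cite{DZ17,AE16}. Duality arguments and interior estimates of order $\e$ are known for elliptic equations \cite{Gri06,Sus13}. Regularity for the limit problem with fixed pores is deduced from its Volterra structure in \cite{WXZ}, and our weighted spaces are of Kondratiev type \cite{Kon67}.

\subsection*{Organisation of this paper}
Section~\ref{sec:problem} describes the geometry. Section~\ref{sec:trafo} contains the transformed problem, its limit and the main theorem. A-priori estimates follow in Section~\ref{sec:apriori}, the space--time formulation in Section~\ref{sec:spacetime} and the regularity of the limit in Section~\ref{sec:regularity}. We prove the main theorem in Section~\ref{sec:error}, return to the moving domain in Section~\ref{sec:back} and show optimality in Section~\ref{sec:sharp}.

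\subsection*{Notations}
We write $\partial_xu$ for the Jacobian matrix, $\nabla^{\mathrm s}u=\sym\partial_xu$ and $\bar u=\int_Yu\dd y$ with $Y=(0,1)^d$. The index $\#$ indicates $Y$-periodicity and $L^2_0$ zero mean. Unlabelled norms and brackets $(\cdot,\cdot)$ are those of $L^2$ over the spatial domain at hand. Functions on a pore space are extended by zero. Constants $C,c>0$ do not depend on $\e$.

\section{The $\e$-scaled problem}\label{sec:problem}
\subsection*{Geometry}
Let $d\ge2$, let $\e$ run through a null sequence in $(0,1]$ and put $Y_k=\e(k+Y)$ for $k\in\Z^d$. For each $\e$, the bounded open set $\Omega$ is the interior of a union of closed cells $\overline{Y_k}$. It need not be convex or Lipschitz. The reference pore $\Yp\subset Y$ satisfies $0<|\Yp|<1$. As is standard \cite{All89}, both $\Yp$ and its periodic extension $Y^*_\#$ are connected Lipschitz domains. We set
\[
\Oe=\Omega\cap\e Y^*_\#\,,\qquad \Ge=\Omega\cap\partial\Oe\,,\qquad\Lambda_\e=\partial\Omega\cap\partial\Oe\,.
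\]
The unfolding operator \cite{CDG08} is given by $\T u(x,y)=u(\e(k+y))$ for $x\in Y_k$. It maps $L^2(\Omega)$ isometrically into $L^2(\Omega\times Y)$, and $L^2(\Oe)$ into $L^2(\Omega\times\Yp)$. Hence $\T^*\T$ is the identity, while $\T\T^*$ averages in $x$ over each cell. Strong two-scale convergence of $u_\e$ means strong convergence of $\T u_\e$.

\subsection*{Evolution of the microstructure}
The sets in \eqref{eq:Stokes} are the images of $\Oe$, $\Ge$, $\Lambda_\e$ under maps $\psi_\e(t,\cdot)$, and $\Yp(t,x)=\psi_0(t,x,\Yp)$. The following hypotheses are those of \cite{WP25}.

\begin{ass}[Transformations]\label{ass:psi}
The maps $\psi_\e\in C^1([0,T];C^2(\overline\Omega))$ and $\psi_0\in L^\infty(\Omega;C^1([0,T];C^2(\overline Y)))$ are families of diffeomorphisms of $\overline\Omega$ and $\overline Y$, respectively. Moreover, $\psi_0-y$ is periodic and $\det\partial_x\psi_\e\ge c$. For $l=0,1,2$, the functions
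\[
\eta_\e^l\coloneqq\T\big(\e^{l-1}\partial_x^l(\psi_\e-x)\big)-\partial_y^l(\psi_0-y)
\]
are bounded in $W^{1,\infty}(0,T;L^\infty(\Omega\times Y))$ and tend to zero in $H^1(0,T;L^2(\Omega\times Y))$.
\end{ass}

\section{Transformation of the micromodel and main result}\label{sec:trafo}
Put $\Psi_\e=\partial_x\psi_\e$, $J_\e=\det\Psi_\e$ and $B_\e=J_\e^{-1}\Psi_\e$. Velocities are transformed by the Piola rule $v_\e\circ\psi_\e=B_\e\hat v_\e$, and scalars and forces by composition. We write $q_\e=p_\e-p_{\mathrm b,\e}$ and $D_\e\varphi=(\varphi,\e\partial_x\varphi)$. Define matrix fields by
\begin{align*}
N_\e&=J_\e^{-1/2}\Psi_\e\,,&L_\e D_\e\varphi&=(2\mu J_\e)^{1/2}\sym\big(\e\partial_x(B_\e\varphi)\Psi_\e^{-1}\big)\,,\\
M_\e&=N_\e^\top N_\e\,,&G_\e D_\e\varphi&=\Psi_\e^\top\big(\partial_tB_\e\,\varphi-\partial_x(B_\e\varphi)\Psi_\e^{-1}\partial_t\psi_\e\big)
\end{align*}
and $a_\e=L_\e^\top L_\e$. The fields $N_\e$ and $L_\e$ are smooth functions of $\Psi_\e$ and $\e\partial_x\Psi_\e$, so they are uniformly bounded and Lipschitz in time. The field $G_\e$ also involves $\partial_t\Psi_\e$ and $\e^{-1}\partial_t\psi_\e$ and is uniformly bounded. We define $\Psi_0,B_0,N_0,M_0,L_0,a_0,G_0$ and $D_y\varphi=(\varphi,\partial_y\varphi)$ by the same formulas, with $\psi_0$ and $\partial_y$ in place of $\e^{-1}\psi_\e$ and $\e\partial_x$.

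\subsection*{Weak formulations}
Let
\begin{gather*}
V_\e=\{\varphi\in H^1(\Omega)^d:\varphi=0\text{ outside }\Oe\}\,,\\
W=\{\varphi\in H^1_\#(Y)^d:\varphi=0\text{ outside }\Yp\}\,,\qquad W_\sigma=\{\varphi\in W:\div_y\varphi=0\}\,,
\end{gather*}
and $F_\e=\Psi_\e^\top\hat f_\e-\nabla\hat p_{\mathrm b,\e}$. We test \eqref{eq:Stokes} with $(B_\e\varphi)\circ\psi_\e^{-1}$ and change variables. The problem is then to find $\hat v_\e\in H^1(0,T;L^2(\Oe))$ with $\hat v_\e-\hat v_\Ge\in L^2(0,T;V_\e)$ and $\hat q_\e\in L^2((0,T)\times\Oe)$ such that
\begin{equation}\label{eq:weak}
\begin{gathered}
(M_\e\partial_t\hat v_\e+G_\e D_\e\hat v_\e,\varphi)+(a_\e D_\e\hat v_\e,D_\e\varphi)-(\hat q_\e,\div\varphi)=(F_\e,\varphi)\,,\\
\div\hat v_\e=0\text{ in }\Oe\,,\qquad\hat v_\e(0)=\hat v_\e^\init
\end{gathered}
\end{equation}
for all $\varphi\in V_\e$ and a.e.~$t$. The limit is the two-pressure system of \cite{WP25}. Its unknowns are $\hat v_0\in H^1(0,T;L^2(\Omega\times\Yp))\cap L^2((0,T)\times\Omega;W_\sigma)$, $q\in L^2(0,T;H^1_0(\Omega))$ and $\hat q_1\in L^2((0,T)\times\Omega;L^2_0(\Yp))$, and it reads
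\begin{equation}\label{eq:limit}
\begin{gathered}
(M_0\partial_t\hat v_0+G_0D_y\hat v_0+\nabla_xq,\varphi)+(a_0D_y\hat v_0,D_y\varphi)-(\hat q_1,\div_y\varphi)=(F_0,\varphi)\,,\\
\div_x\overline{\hat v_0}=g_0\,,\qquad\hat v_0(0)=\hat v_0^\init
\end{gathered}
\end{equation}
for all $\varphi\in L^2(\Omega;W)$ and a.e.~$t$. In the notation of \eqref{eq:Darcy}, $q=p-p_{\mathrm b}$.

\subsection*{Assumptions on the data}
Let $g_\e=-\div\hat v_\Ge$ in $\Oe$, extended by zero.

\begin{ass}[Data]\label{ass:data}
We have $\|D_\e\hat v_\Ge\|_{H^1(0,T;L^2(\Oe))}\le C\e$. The field $\hat v_\e^\init$ is solenoidal in $\Oe$ and $\hat v_\e^\init-\hat v_\Ge(0)\in V_\e$. The limit data $F_0\in L^2((0,T)\times\Omega\times\Yp)$, $g_0\in H^1(0,T;L^2(\Omega))$ and $\hat v_0^\init\in L^2(\Omega;W_\sigma)$ satisfy $\div_x\overline{\hat v_0^\init}=g_0(0)$ and
\begin{multline*}
\delta_\e^{\mathrm{data}}\coloneqq\|\T F_\e-F_0\|_{L^2((0,T)\times\Omega\times\Yp)}+\|g_\e-g_0\|_{H^1(0,T;H^{-1}(\Omega))}\\
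+\|\T\hat v_\e^\init-\hat v_0^\init\|_{L^2(\Omega;H^1(\Yp))}\to0\,.
\end{multline*}
\end{ass}

This holds for the data of \cite{WP25} whenever the two-scale convergences assumed there are strong. Indeed, by the Poincar\'e inequality on the cells,
\begin{equation}\label{eq:Hminus}
\|g-\overline{g_*}\|_{H^{-1}(\Omega)}\le C\|\T g-g_*\|+C\e\|g\|\qquad\text{for }g\in L^2(\Omega),\ g_*\in L^2(\Omega\times Y)\,.
\end{equation}
For the rates we need one derivative in $x$.

\begin{ass}[Macroscopic regularity]\label{ass:reg}
The map $x\mapsto\psi_0(\cdot,x,\cdot)$ is Lipschitz continuous into $C^1([0,T];C^2(\overline Y))$, and $F_0\in H^1(\Omega;L^2((0,T)\times\Yp))$. For some $\kappa>0$, we have $u^\init\coloneqq B_0(0)\hat v_0^\init\in H^1(\Omega;H^{1+\kappa}(\Yp))$.
\end{ass}

For $\omega\subset\Omega$ we use the energy norm
\[
\|u\|_{\mathrm{en},\omega}=\|u\|_{H^1(0,T;L^2(\omega\times\Yp))}+\|\partial_yu\|_{L^2((0,T)\times\omega\times\Yp)}\,.
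\]
Note that $\partial_y\T\hat v_\e=\T(\e\partial_x\hat v_\e)$.

\begin{thm}[Strong convergence and error estimates]\label{thm:main}
Let Assumptions~\ref{ass:psi} and~\ref{ass:data} hold. Then \eqref{eq:weak} and \eqref{eq:limit} are uniquely solvable, and the following statements hold.
\begin{enumerate}
\item[(a)] $\|\T\hat v_\e-\hat v_0\|_{\mathrm{en},\Omega}+\|\hat q_\e-q\|_{L^2((0,T)\times\Oe)}\to0$.
\item[(b)] Let Assumption~\ref{ass:reg} hold as well, and put
\[
\delta_\e=\delta_\e^{\mathrm{data}}+\sum_{l=0}^2\|\eta_\e^l\|_{W^{1,\infty}(0,T;L^\infty(\Omega\times Y))}\,.
\]
Then, for every $\omega\Subset\Omega$,
\begin{align}
\|\T\hat v_\e-\hat v_0\|_{\mathrm{en},\Omega}&\le C(\sqrt\e+\delta_\e)\,,\label{eq:main1}\\
\|\hat q_\e-q\|_{L^2((0,T)\times\Oe)}&\le C(\e+\delta_\e)\,,\label{eq:main2}\\
\|\T\hat v_\e-\hat v_0\|_{H^1(0,T;H^1(\Omega;L^2(\Yp))^*)}&\le C(\e+\delta_\e)\,,\label{eq:main3}\\
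\|\T\hat v_\e-\hat v_0\|_{\mathrm{en},\omega}&\le C_\omega(\e+\delta_\e)\,.\label{eq:main4}
\end{align}
\end{enumerate}
\end{thm}

\begin{rem}
The typical size of $\delta_\e$ is $\e$. For instance, let $\psi_\e=x+\e\check\psi(t,x,x/\e)$ satisfy Assumption~\ref{ass:psi}, with $\check\psi$ smooth and $\partial_t\check\psi(0)=0$. Let the fluid start from rest and adhere to the walls. Let $f_\e=f$ and $p_{\mathrm b,\e}=p_{\mathrm b}$ with $f,\nabla p_{\mathrm b}\in L^2(0,T;H^1(\R^d))$. Then $F_0=\Psi_0^\top(f-\nabla p_{\mathrm b})$, $g_\e=-\partial_tJ_\e$ in $\Oe$ and $g_0=-\partial_t\Theta$, and \eqref{eq:Hminus} gives $\delta_\e\le C\e$.

The exponent $\kappa$ concerns only the limit of the initial velocity. We do not know whether (b) holds for $\kappa=0$.
\end{rem}

\section{Existence and a-priori estimates}\label{sec:apriori}
For $q,g\in L^2(\Oe)$ we define
\begin{align*}
\|q\|_\e&=\inf\big\{\|\nabla q'\|_{L^2(\Omega)}+\|q''\|_{L^2(\Oe)}:q=q'+\e q''\text{ in }\Oe,\ q'\in H^1_0(\Omega)\big\}\,,\\
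\|g\|_{\e,*}&=\|g\|_{H^{-1}(\Omega)}+\e\|g\|\,.
\end{align*}
Thus $\|q\|\le C\|q\|_\e$ and $|(q,g)|\le\|q\|_\e\|g\|_{\e,*}$. We denote by $q^\flat$ the function that equals, on each $Y_k\subset\Omega$, the mean $q_k$ of $q$ over $Y_k\cap\Oe$.

We use Bogovskii's theorem \cite{Gal11}: the divergence has a bounded linear right inverse $\B_Y\colon L^2_0(\Yp)\to H^1_0(\Yp)^d$.

\begin{lemma}[Inf--sup condition]\label{lem:infsup}
For all $q\in L^2(\Oe)$,
\[
\|q\|_\e\le C\sup\{(q,\div\varphi):\varphi\in V_\e,\ \|D_\e\varphi\|\le1\}\,.
\]
There are linear maps $\B_\e\colon L^2(\Oe)\to V_\e$ with $\div\B_\e g=g$ and $\|D_\e\B_\e g\|\le C\|g\|_{\e,*}$.
\end{lemma}
\begin{proof}
Call the supremum $m$. Applying $\B_Y$ in each cell gives $\varphi\in V_\e$ with $\div\varphi=q-q^\flat$ in $\Oe$ and $\|D_\e\varphi\|\le C\e\|q-q^\flat\|$. Hence $\|q-q^\flat\|\le C\e m$.

Since $Y^*_\#$ is open, periodic and connected, it contains a small ball centred in the interior of the face $\{y_i=0\}$ of $Y$. Let $b_i$ be a smooth field that is supported in this ball and has flux one through the face. Put $q_k=0$ for cells outside $\Omega$ and
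\[
\varphi=\sum_{k,i}(q_{k-e_i}-q_k)\,b_i(x/\e-k)\Big|_\Omega\in V_\e\,,\qquad j^2=\e^d\sum_{k,i}(q_{k-e_i}-q_k)^2\,.
\]
Then $(q^\flat,\div\varphi)=j^2/\e$ and $\|D_\e\varphi\|\le Cj$. Therefore
\[
j^2/\e\le Cmj+C\|q-q^\flat\|\,j/\e\le Cmj\,,
\]
so $j\le C\e m$. Let $q'$ be continuous and multilinear on each cell. We let it vanish at the grid points on $\partial\Omega$ and equal the mean of the $2^d$ adjacent values $q_k$ at the other grid points. Every grid point on $\partial\Omega$ touches an exterior cell. Hence $q'\in H^1_0(\Omega)$ and $\e\|\nabla q'\|+\|q'-q^\flat\|\le Cj$, which proves the first claim.

Consequently, $(q,\div\,\cdot\,)\mapsto(q,g)$ is a well-defined functional of norm at most $C\|g\|_{\e,*}$ on a subspace of $V_\e^*$. We take its Riesz representative as $\B_\e g$.
\end{proof}

All norms in this lemma are equivalent to Hilbert norms, with absolute constants. The lemma therefore extends to functions with values in a Hilbert space.

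\begin{lemma}[Korn inequality and unit flows]\label{lem:Korn}
Uniformly in $t$ and $x$,
\[
\|D_\e\varphi\|\le C(\|L_\e D_\e\varphi\|+\|\varphi\|)\ \text{ on }V_\e\,,\qquad\|D_y\varphi\|\le C(\|L_0D_y\varphi\|+\|\varphi\|)\ \text{ on }W\,.
\]
Moreover, there are $\varphi_1,\dots,\varphi_d\in W_\sigma$ with $\bar\varphi_i=e_i$.
\end{lemma}
\begin{proof}
We have $\Psi_0^\top B_0=M_0$, and hence
\[
\Psi_0^\top\sym\big(\partial_y(B_0\varphi)\Psi_0^{-1}\big)\Psi_0=\sym\partial_y(M_0\varphi)+O(|\varphi|)\,.
\]
Apply Korn's second inequality on $\Yp$ to $M_0\varphi$. The same argument on each rescaled cell gives the inequality on $V_\e$.

To construct $\varphi_i$, join a point $y$ to $y+e_i$ by a smooth curve in $Y^*_\#$. The periodised tangent measure of this curve is solenoidal with mean $e_i$, and we mollify it.
\end{proof}

We next consider problems with zero initial value and an additional stress $\Xi$:
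\begin{equation}\label{eq:Peps}
\begin{gathered}
(M_\e\partial_tu+G_\e D_\e u,\varphi)+(a_\e D_\e u,D_\e\varphi)-(q,\div\varphi)=(F,\varphi)+(\Xi,D_\e\varphi)\,,\\
\div u=g\,,\qquad u(0)=0\,,
\end{gathered}
\end{equation}
where $u(t),\varphi\in V_\e$. The \emph{two-scale version} of \eqref{eq:Peps} is \eqref{eq:limit} with right-hand side $(F,\varphi)+(\Xi,D_y\varphi)$, the constraint $\div_x\bar u=g$ and zero initial value.

\begin{lemma}[A-priori estimate]\label{lem:apriori}
Let $F\in L^2(0,T;L^2)$ and $\Xi,g\in H^1(0,T;L^2)$ with $g(0)=0$. Then \eqref{eq:Peps} has a unique solution with $u\in H^1(0,T;L^2)\cap L^2(0,T;V_\e)$, and
\begin{multline*}
\|u\|_{H^1(0,T;L^2)}+\|D_\e u\|_{L^\infty(0,T;L^2)}+\|q\|_{L^2(0,T;L^2)}\\
\le C\big(\|F\|_{L^2(0,T;L^2)}+\|(\Xi,g)\|_{H^1(0,T;L^2)}\big)\,.
\end{multline*}
The same holds for the two-scale version.
\end{lemma}
\begin{proof}
Subtracting $\B_\e g$ reduces the problem to $g=0$. We use a Galerkin scheme in the solenoidal fields and test with $\partial_tu$. This gives
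\[
c\|\partial_tu\|^2+\frac{\mathrm d}{\mathrm dt}\Big(\tfrac12\|L_\e D_\e u\|^2-(\Xi,D_\e u)\Big)\le C\big(\|D_\e u\|^2+\|F\|^2+\|\partial_t\Xi\|^2\big)\,.
\]
Lemma~\ref{lem:Korn} and Gronwall's inequality yield existence and the bound for $u$. Uniqueness follows by testing a difference of solutions with itself. Lemma~\ref{lem:infsup} provides $q$ and its bound.

For the two-scale version, we work in $\{u\in L^2(\Omega;W_\sigma):\div_x\bar u=0\}$. The role of $\B_\e$ is taken by $g\mapsto\sum_i\varphi_i\,\partial_i\Delta^{-1}g$, with the Dirichlet Laplacian on $\Omega$. This is a bounded right inverse of $u\mapsto\div_x\bar u$ on $H^{-1}(\Omega)$, so we obtain $q(t)\in H^1_0(\Omega)$. Finally, $\B_Y$ provides the microscopic pressure.
\end{proof}

\section{A coercive formulation in space and time}\label{sec:spacetime}
We continue $N,M,L,a$ constantly in time outside $[0,T]$, and $G$ by zero. Here and below, a missing index stands for both $\e$ and $0$. Let $X=L^2(\R)$ be the real space of functions of time, with scalar product $\langle\cdot,\cdot\rangle$. For $\lambda\ge1$, let $\sR$ and $\sH$ be the Fourier multipliers with symbols $|\lambda+i\tau|^{1/2}$ and $\exp(\frac i2\arg(\lambda+i\tau))$. Both preserve real functions, $\sH$ is orthogonal, and
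\begin{equation}\label{eq:RH}
\partial_t+\lambda=\sR^2\sH^2\,,\qquad\|\sR^{-1}\|\le\lambda^{-1/2}\,,\qquad\langle\sH^{\pm1}\xi,\xi\rangle\ge2^{-1/2}\|\xi\|^2\,.
\end{equation}

\begin{lemma}[Commutators]\label{lem:comm}
Let $b$ be a bounded Lipschitz function of $t$. Then, as operators on $X$,
\[
\|\sH b-b\sH\|+\|\sR b\sR^{-1}-b\|\le C\lambda^{-1}\|\partial_tb\|_\infty\,.
\]
\end{lemma}
\begin{proof}
The two symbols have the form $\lambda^sm(\tau/\lambda)$ with $s=0$ and $s=\frac12$, where $|m^{(j)}(\tau)|\le C_j(1+|\tau|)^{s-j}$. Decompose $m$ dyadically. The $n$-th piece, $n\ge0$, acts by convolution with a kernel $k_n$ satisfying $\int|t\,k_n(t)|\dd t\le C(2^n\lambda)^{s-1}$. Its commutator with $b$ has the kernel $k_n(t-t')(b(t')-b(t))$. By Young's inequality and summation over $n$, the full commutator has norm at most $C\lambda^{s-1}\|\partial_tb\|_\infty$. It remains to note that $\sR b\sR^{-1}-b=(\sR b-b\sR)\sR^{-1}$.
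\end{proof}

For $X^d$-valued fields $U$ we put $\bD U=(U,\sR^{-1}DU)$, which takes values in $\bX=X^d\times X^{d+d^2}$. Let
\begin{align*}
\bV_\e&=\{U\in L^2(\Oe;X^d):\sR^{-1}U\in L^2(\R;V_\e),\ \div U\in L^2(\Omega;X)\}\,,\\
\bW&=\{U\in L^2(\Yp;X^d):\sR^{-1}U\in L^2(\R;W),\ \div_yU\in L^2(Y;X)\}\,,
\end{align*}
and let $\bW_\sigma$ be the solenoidal subspace of $\bW$. At each point in space we define an operator on $\bX$ by
\[
\bA(\xi_1,\xi_2)=\sH\big(M\xi_1+G\sR^{-1}\sH^{-2}\xi_2\,,\ \sR a\sR^{-1}\sH^{-2}\xi_2\big)\,.
\]
It is chosen so that, for $U=(\partial_t+\lambda)u$ and $\varphi\in L^2(\R;V_\e)$ or $\varphi\in L^2(\R;W)$,
\begin{equation}\label{eq:link}
(\bA\bD U,\bD\sH\varphi)=\int_\R\big(M(\partial_t+\lambda)u+GDu,\varphi\big)+(aDu,D\varphi)\dd t\,.
\end{equation}
By Lemma~\ref{lem:comm}, $\bA$ depends boundedly and linearly on $(M,G,a)\in L^\infty(\R)\times L^\infty(\R)\times W^{1,\infty}(\R)$, uniformly in $\lambda\ge1$. In particular, under Assumption~\ref{ass:reg}, the map $x\mapsto\bA_0(x,\cdot)$ is Lipschitz in the uniform operator norm and
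\begin{equation}\label{eq:Adelta}
\|\T\bA_\e-\bA_0\|_\infty\le C\delta_\e\,.
\end{equation}

\begin{lemma}[Coercivity]\label{lem:coercive}
For all large $\lambda$, we have $(\bA\bD U,\bD U)\ge c\|\bD U\|^2$ on $\bV_\e$ and, for a.e.~$x$, on $\bW$. The constant $c$ does not depend on $\e$, $x$ or $\lambda$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:comm} and \eqref{eq:RH} give
\begin{align*}
\langle\bA\xi,\xi\rangle&\ge\langle\sH N\xi_1,N\xi_1\rangle+\langle\sH^{-1}L\xi_2,L\xi_2\rangle-C\lambda^{-1/2}\|\xi\|^2\\
&\ge2^{-1/2}\big(\|N\xi_1\|^2+\|L\xi_2\|^2\big)-C\lambda^{-1/2}\|\xi\|^2\,.
\end{align*}
Insert $\xi=\bD U$, integrate in space and apply Lemma~\ref{lem:Korn} to $(\sR^{-1}U)(t)$ for a.e.~$t$. The lower-order term in that lemma is at most $C\lambda^{-1}\|U\|^2$.
\end{proof}

The $\e$-scaled space--time problem is to find $U\in\bV_\e$ and $P\in L^2(\Oe;X)$ with
\begin{equation}\label{eq:Seps}
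(\bA_\e\bD_\e U,\bD_\e Z)-(P,\div Z)=(\bF_\e,\bD_\e Z)\quad\text{for all }Z\in\bV_\e\,,\qquad\div U=h_\e\,.
\end{equation}
We subtract $\B_\e h_\e$, apply the Lax--Milgram lemma to the solenoidal fields and recover $P$ from Lemma~\ref{lem:infsup}. Since $\|\bD_\e Z\|\le2\|D_\e Z\|$, this gives a unique solution, with
\begin{equation}\label{eq:stability}
\|\bD_\e U\|+\|P\|_\e\le C\big(\|\bF_\e\|+\|h_\e\|_{\e,*}\big)\,.
\end{equation}
The limit problem is to find $U_0\in L^2(\Omega;\bW_\sigma)$, $P_0\in H^1_0(\Omega;X)$ and $P_1\in L^2(\Omega;L^2_0(\Yp;X))$ with
\begin{equation}\label{eq:S0}
\begin{gathered}
(\bS,\bD_yZ)_\Yp=(P_1,\div_yZ)_\Yp\quad\text{for all }Z\in\bW\text{ and a.e. }x\,,\qquad\div_x\bar U_0=h_0\,,\\
\text{where}\quad\bS\coloneqq\bA_0\bD_yU_0+(\nabla P_0,0)-\bF\,.
\end{gathered}
\end{equation}
Here $\bF\in L^2(\Omega\times\Yp;\bX)$ and $h_0\in L^2(\Omega;X)$ are given.

To solve it, define $U^\bF(x)\in\bW_\sigma$ and, for $\zeta\in X^d$, $\mathcal W(x)\zeta\in\bW_\sigma$ by the cell problems
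\[
(\bA_0\bD_yU^\bF,\bD_yZ)=(\bF,\bD_yZ)\,,\qquad(\bA_0\bD_y\mathcal W\zeta,\bD_yZ)=\langle\zeta,\bar Z\rangle\qquad(Z\in\bW_\sigma)\,.
\]
Put $\bK(x)\zeta=\overline{\mathcal W(x)\zeta}$. The choice $Z=\sum_i\zeta_i\varphi_i$ shows $\|\zeta\|\le C\|\bD_y\mathcal W\zeta\|$, and the choice $Z=\mathcal W\zeta$ then shows $\langle\bK\zeta,\zeta\rangle\ge c\|\zeta\|^2$. Hence \eqref{eq:S0} has exactly one solution, given by
\begin{equation}\label{eq:macro}
\begin{gathered}
-\div(\bK\nabla P_0)=h_0-\div\overline{U^\bF}\,,\qquad U_0=U^\bF-\mathcal W\nabla P_0\,,\\
(P_1,h)_\Yp=(\bS,\bD_y\B_Yh)_\Yp\quad\text{for }h\in L^2_0(\Yp;X)\,.
\end{gathered}
\end{equation}
The \emph{adjoint problems} are \eqref{eq:Seps} and \eqref{eq:S0} with $\bA^*$ in place of $\bA$. They are solved in the same way, with $\bK^*$ in place of $\bK$.

\section{Regularity of the limit problem}\label{sec:regularity}
Fix one member of the sequence $\e$ and call its cells the coarse cubes. For $1\le n\le d$, let $\Sigma_n$ be the union of those closed faces of codimension $n$ of the coarse cubes which lie in $\partial\Omega$. Put $r_n=\dist(\cdot,\Sigma_n)$ and $r=r_2$. Thus $r_1=\dist(\cdot,\partial\Omega)\le r$. For a Hilbert space $\Hi$, let $E=E(\Hi)$ consist of the $\Phi\in H^1_{\mathrm{loc}}(\Omega;\Hi)$ with
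\[
\|\Phi\|_E^2=\int_\Omega r^{-1}\|\Phi\|_\Hi^2+r\,\|\nabla\Phi\|_\Hi^2\dd x<\infty\,.
\]
The space $E$ is stable under multiplication by Lipschitz operator-valued functions. We have continuous embeddings $H^1(\Omega;\Hi)\subset E\subset L^2(\Omega;\Hi)$. For the first one, apply on two-dimensional slices of each coarse cube the facts that $H^1\subset L^6$ and $|x|^{-1}\in L^{3/2}_{\mathrm{loc}}(\R^2)$.

By the Cauchy--Schwarz inequality, the $W^{1,1}(\Omega)$-norm of $\|\Phi\|_\Hi^2$ is at most $C\|\Phi\|_E^2$. Integration along lines in each coarse cube therefore gives
\begin{equation}\label{eq:layer}
\int_{\{r_1<s\}}\|\Phi\|_\Hi^2\dd x\le Cs\|\Phi\|_E^2\qquad(s>0)\,.
\end{equation}

\begin{prop}[Weighted regularity]\label{prop:reg}
Let $\psi_0$ satisfy Assumption~\ref{ass:reg} and let $\lambda$ be sufficiently large. Then the solutions of \eqref{eq:S0} and of its adjoint problem satisfy
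\[
\|\bD_yU_0\|_E+\|\nabla P_0\|_E+\|P_1\|_E\le C(\|\bF\|_E+\|h_0\|)\,.
\]
\end{prop}

The proof compares $\bK$ with a matrix and uses the following scalar estimate.

\begin{lemma}[Scalar equations]\label{lem:scalar}
Let $K$ be a symmetric, uniformly positive definite Lipschitz matrix field on $\Omega$, and let $r^{1/2}g\in L^2(\Omega)$. Then the solution $q\in H^1_0(\Omega)$ of $-\div(K\nabla q)=g$ satisfies $\|\nabla q\|_E\le C\|r^{1/2}g\|$. The constant depends only on $\Omega$, the ellipticity bounds and the Lipschitz constant.
\end{lemma}
\begin{proof}
Rescale so that the coarse cubes have side one, and put $r_{d+1}=1$. The complement of $\Omega$ fills a fixed proportion of every ball centred on $\partial\Omega$. Hence Hardy's inequality $\|u/r_1\|\le C\|\nabla u\|$ holds on $H^1_0(\Omega)$ \cite{Lew88}. It gives $\|\nabla q\|\le C\|g\|_{H^{-1}}\le C\|r^{1/2}g\|$. We claim that
\begin{equation}\label{eq:induction}
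\|r_n^{-1/2}\nabla q\|\le C\big(\|r^{1/2}g\|+\|r_{n+1}^{-1/2}\nabla q\|\big)\qquad(2\le n\le d)\,.
\end{equation}

Let $x_0\in\Sigma_n\setminus\Sigma_{n+1}$, where $\Sigma_{d+1}=\emptyset$. Put $\rho=\beta r_{n+1}(x_0)$ with a small $\beta>0$, and write $B_\rho$ for the ball of radius $\rho$ about $x_0$. In $B_{4\rho}$, the set $\Omega$ coincides with a wedge $\R^{d-n}\times\mathcal C$, where the cone $\mathcal C\subset\R^n$ omits an orthant. Let $s$ be the distance to the edge of the wedge in the metric $K(x_0)^{-1}$, and put $|\xi|_0^2=K(x_0)\xi\cdot\xi$. Then $|\nabla s|_0=1$, and $s$ is comparable to $r_n$ in $B_{4\rho}$.

A linear map that turns $K(x_0)$ into the identity turns the wedge into another wedge. The cone of the new wedge omits a spherical cap whose size depends only on the ellipticity. Let $m_1>0$ be the first Dirichlet eigenvalue of the complement of this cap in $S^{n-1}$. Polar coordinates in $\R^n$ give
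\begin{equation}\label{eq:Hardy}
\int|\nabla u|_0^2\ge c_H\int\frac{u^2}{s^2}\,,\qquad c_H=\frac{(n-2)^2}4+m_1>\frac14\,,
\end{equation}
for $u\in H^1_0(\Omega\cap B_{4\rho})$. For $n=2$, the strict inequality holds because $m_1=(\pi/\vartheta)^2$ with an angle $\vartheta<2\pi$.

Let $\chi\in C_c^\infty(B_{2\rho})$ equal one on $B_\rho$, with $|\nabla\chi|\le C/\rho$. For $s_0>0$, put $w=\chi\,(s+s_0)^{-1/2}$ and $u=wq$. Testing the equation with $w^2q$ gives
\[
\int K\nabla u\cdot\nabla u=\int gwu+\int q^2K\nabla w\cdot\nabla w\,.
\]
On $B_{2\rho}$ we have $|K-K(x_0)|\le C\beta$ and $rw\le Cr^{1/2}$. Hence
\[
(1-C\beta)\int|\nabla u|_0^2\le C\|r^{1/2}g\|_{L^2(B_{2\rho})}\|u/r\|+\frac{1+C\beta}4\int\frac{u^2}{s^2}+\frac{C_\beta}{\rho^2}\int_{B_{2\rho}}\frac{q^2}s\,.
\]
For small $\beta$, the second term on the right is absorbed by \eqref{eq:Hardy}. In the first term we use $\|u/r\|\le C\|\nabla u\|$. The last term is at most $C\rho^{-1}\int_{B_{4\rho}}|\nabla q|^2$. This follows from \eqref{eq:Hardy} for a cut-off of $q$ and from Poincar\'e's inequality, since $q$ vanishes on a fixed portion of $B_{4\rho}$. Letting $s_0\to0$, we find
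\[
\int_{B_\rho}\frac{|\nabla q|^2}{r_n}\le C\int_{B_{4\rho}}rg^2+\frac{|\nabla q|^2}{r_{n+1}}\,.
\]
For small $c$, the set $\{r_n<c\,r_{n+1}\}$ has a Whitney cover by such balls $B_\rho$, with bounded overlap of the $B_{4\rho}$. Outside this set, \eqref{eq:induction} is trivial. This proves the claim, and downward induction on $n$ gives $\|r^{-1/2}\nabla q\|\le C\|r^{1/2}g\|$.

Finally, a ball $B$ with centre $x\in\Omega$ and radius $\beta r(x)$ meets $\partial\Omega$ at most in a flat piece. The local $H^2$-estimate in the interior or at a flat Dirichlet boundary gives
\[
\|\nabla^2q\|_{L^2(\Omega\cap B/2)}\le C\|g\|_{L^2(\Omega\cap B)}+Cr(x)^{-1}\|\nabla q\|_{L^2(\Omega\cap B)}\,.
\]
Multiply by $r(x)^{1/2}$, square and sum over a Whitney cover.
\end{proof}

Let $H_\sigma$ be the closure of $W_\sigma$ in $L^2(\Yp)^d$. Define $\eta_j(t,x)\in H_\sigma$ by $(M_0\eta_j,\varphi)_\Yp=\bar\varphi\cdot e_j$ for all $\varphi\in H_\sigma$. The matrix
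\[
K_0(t,x)_{ij}=(M_0\eta_i,\eta_j)_\Yp=\bar\eta_i\cdot e_j
\]
is the permeability of an inviscid fluid. It is symmetric and, by Lemma~\ref{lem:Korn}, uniformly positive definite. Under Assumption~\ref{ass:reg} it is Lipschitz in $x$, uniformly in $t$.

\begin{lemma}[Leading part of the permeability]\label{lem:K0}
As $\lambda\to\infty$, we have $\|\bK(x)\sH-K_0(\cdot,x)\|_{\mathcal L(X^d)}\to0$ uniformly in $x$.
\end{lemma}
\begin{proof}
The matrices $M_0(t,x,\cdot)$ form a bounded subset of $C^1(\overline Y)$, so the $\eta_j(t,x)$ form a precompact subset of $H_\sigma$. Given $\beta>0$, projection onto a suitable finite-dimensional subspace of $W_\sigma$ yields $\eta_j'$ with $\|\eta_j'-\eta_j\|\le\beta$ and $\|D_y\eta_j'\|\le C_\beta$ for all $(t,x)$.

Let $\zeta,\xi\in X^d$, $U=\mathcal W\sH\zeta$ and $\varphi=\sum_j\xi_j\eta_j'$. Then $\|\bD_yU\|\le C\|\zeta\|$ uniformly in $\lambda$. Test the cell problem with $Z=\sH\varphi$. The terms with $G_0$ and $a_0$ each contain a factor $\sR^{-1}$, so
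\[
|(M_0U,\varphi)-\langle\zeta,\bar\varphi\rangle|\le C_\beta\lambda^{-1/2}\|\zeta\|\|\xi\|\,.
\]
Replacing $\eta_j'$ by $\eta_j$ costs at most $C\beta\|\zeta\|\|\xi\|$. Since $U(t)\in H_\sigma$ for a.e.~$t$, the two terms on the left then become $\langle\bK\sH\zeta,\xi\rangle$ and $\langle K_0\zeta,\xi\rangle$. Let first $\lambda\to\infty$ and then $\beta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:reg}]
By Lemma~\ref{lem:coercive}, the solution operators of the cell problems are Lipschitz in $x$. Hence $\|\bD_yU^\bF\|_E\le C\|\bF\|_E$, and $g\coloneqq h_0-\div\overline{U^\bF}$ satisfies $\|r^{1/2}g\|\le C(\|\bF\|_E+\|h_0\|)$.

Put $\bK'=\bK\sH-K_0$. By \eqref{eq:macro}, $q=\sH^{-1}P_0$ solves
\[
-\div(K_0\nabla q)=g+\div(\bK'\nabla q)\,.
\]
Define $q^0=0$, and let $q^{n+1}$ solve this equation with $q^n$ on the right. For large $\lambda$, Lemma~\ref{lem:K0} makes the iteration a contraction in $H^1_0(\Omega;X)$. Thus $q^n\to q$ and $\|\nabla q^n\|\le C\|r^{1/2}g\|$. Lemma~\ref{lem:scalar}, applied for a.e.~$t$ and integrated in time, gives
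\[
\|\nabla q^{n+1}\|_E\le C_0\|r^{1/2}g\|+C_0\|\bK'\|_\infty\|\nabla q^n\|_E+C\|\nabla q^n\|\,,
\]
where $C_0$ does not depend on $\lambda$. Choose $\lambda$ with $C_0\|\bK'\|_\infty\le\frac12$. Then the $\nabla q^n$ are bounded in $E$ by $C\|r^{1/2}g\|$, and so is $\nabla P_0$. The bounds for $U_0$ and $P_1$ follow from \eqref{eq:macro}.

For the adjoint problem, apply $\sH^{-1}$ to the macroscopic equation and use $\sH^{-1}\bK^*=K_0+\bK'^*$.
\end{proof}

From now on $\lambda$ is fixed.

\section{Homogenisation of the substitute problem}\label{sec:error}
Given a bounded sequence $\delta\ge0$, we call a family $\Upsilon_\e\in L^2(\Omega;\Hi)$ \emph{small} if
\[
\|\Upsilon_\e\|\le C(\sqrt\e+\delta)\,,\qquad\|\Upsilon_\e\|_{E^*}+\|\Upsilon_\e\|_{L^2(\omega;\Hi)}\le C_\omega(\e+\delta)\quad\text{for all }\omega\Subset\Omega\,.
\]
A family of size $O(\e+\delta)$ in $L^2$ is small. Smallness is preserved under multiplication by Lipschitz operator-valued functions. Since $(\sqrt\e+\delta)^2\le C(\e+\delta)$, a small family satisfies
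\begin{equation}\label{eq:pairing}
|(\Upsilon_\e,\Phi_\e)|\le C(\e+\delta)\quad\text{if}\quad\|\Phi\|_E\le C\quad\text{and}\quad\|\Phi_\e-\Phi\|\le C(\sqrt\e+\delta)\,.
\end{equation}

Choose $\theta\in C_c^\infty((-\frac12,\frac32)^d)$ with $\sum_k\theta(\cdot-k)=1$, and put $\theta_k=\theta(\cdot/\e-k)$. Let $\omega_k=\e(k+(-1,2)^d)$. For $\Phi\in L^2(\Omega\times Y;\Hi)$, let $\Phi_k$ be its mean over $x\in Y_k$, extended periodically in $y$. We define
\[
\Q\Phi(x)=\sum_{\omega_k\subset\Omega}\theta_k(x)\Phi_k(x/\e)\,,\qquad\Q_j\Phi(x)=\sum_{\omega_k\subset\Omega}\e\,\partial_j\theta_k(x)\Phi_k(x/\e)\,.
\]
These functions have compact support in $\Omega$, and
\begin{equation}\label{eq:chain}
\e\partial_j\Q\Phi=\Q\partial_{y_j}\Phi+\Q_j\Phi\,.
\end{equation}

\begin{prop}[Error estimates in space--time form]\label{prop:error}
Let $(U_0,P_0,P_1)$ solve \eqref{eq:S0}. Let $(U_\e,P_\e)$ solve \eqref{eq:Seps} with $\bF_\e=\T^*\bF$ and $\|h_\e\|\le C$.
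\begin{enumerate}
\item[(a)] If $h_\e\to h_0$ in $H^{-1}(\Omega;X)$, then $\|\T\bD_\e U_\e-\bD_yU_0\|+\|P_\e-P_0\|_{L^2(\Oe;X)}\to0$.
\item[(b)] Let $\psi_0$ satisfy Assumption~\ref{ass:reg}, let $\|\bF\|_E+\|h_0\|\le C$ and put
\[
\delta=\|\T\bA_\e-\bA_0\|_\infty+\|h_\e-h_0\|_{H^{-1}(\Omega;X)}\,.
\]
Then $\T\bD_\e U_\e-\bD_yU_0$ is small, and
\[
\|P_\e-P_0\|_{L^2(\Oe;X)}\le C(\e+\delta)\,,\qquad\|P_\e-P_0-\e\Q P_1\|_\e\le C(\sqrt\e+\delta)\,.
\]
\end{enumerate}
\end{prop}

\begin{lemma}[Interpolation errors]\label{lem:interp}
Let $\Phi$ and $\phi$ be bounded in $E(L^2(Y;\Hi))$ and $E(\Hi)$, respectively. Then
\[
\T\Q\Phi-\Phi\,,\qquad\T\Q_j\Phi\,,\qquad\T\T^*\Phi-\Phi\,,\qquad\T\phi-\phi
\]
are small, with $\delta=0$. For fixed $\Phi$ and $\phi$ in $L^2$, they tend to zero in $L^2$.
\end{lemma}
\begin{proof}
Let $\Upsilon$ be one of the four functions, and write $\Phi$ also for $\phi$. On every cell, $\|\Upsilon\|_{L^2(Y_k)}\le C\|\Phi\|_{L^2(\omega_k\cap\Omega)}$.

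Call $Y_k$ an inner cell if $\e(k+(-2,3)^d)\subset\Omega$. On such a cell, $\Upsilon$ vanishes if $\Phi$ does not depend on $x\in\omega_k$. Poincar\'e's inequality therefore gives $\|\Upsilon\|_{L^2(Y_k)}\le C\e\|\nabla\Phi\|_{L^2(\omega_k)}$. Moreover, $r\ge\e$ and $\max r\le C\min r$ on $\omega_k$. For all other cells, $\omega_k\cap\Omega\subset\{r_1<C\e\}$. With \eqref{eq:layer} we obtain
\[
\|r^{1/2}\Upsilon\|_{L^2(\text{inner cells})}\le C\e\|\Phi\|_E\,,\qquad\|\Upsilon\|_{L^2(\text{other cells})}\le C\sqrt\e\,\|\Phi\|_E\,.
\]
This gives the bounds in $L^2(\Omega)$ and $L^2(\omega)$. For $\Phi'\in E$, we have $\|r^{-1/2}\Phi'\|\le\|\Phi'\|_E$, and the norm of $\Phi'$ on the other cells is at most $C\sqrt\e\|\Phi'\|_E$. Hence $|(\Upsilon,\Phi')|\le C\e\|\Phi\|_E\|\Phi'\|_E$. The last assertion follows by density.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:error}]
We prove (b) first. By Proposition~\ref{prop:reg}, the functions $\bD_yU_0$, $\nabla P_0$, $P_1$ and $\bS$ are bounded in $E$. Put
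\[
\check U=U_\e-\Q U_0\in\bV_\e\,,\qquad\check P=P_\e-P_0-\e\Q P_1\,.
\]
By \eqref{eq:chain} and Lemma~\ref{lem:interp}, $\T\bD_\e\Q U_0-\bD_yU_0$ is small. So we have to estimate $\check U$ and $\check P$.

\emph{Step 1: the momentum equation.} Averaging \eqref{eq:S0} over $x\in Y_k$ shows that its first equation holds for $\bS_k$ and $(P_1)_k$. Let $Z\in\bV_\e$ and $\omega_k\subset\Omega$. The periodisation of $y\mapsto(\theta_kZ)(\e y)$ belongs to $\bW$. Using it as test function, we get
\[
\big(\bS_k(\cdot/\e),\bD_\e(\theta_kZ)\big)=\big((P_1)_k(\cdot/\e),\e\div(\theta_kZ)\big)\,.
\]
The product rule and summation over $k$ give
\[
(\Q\bS,\bD_\e Z)-(\e\Q P_1,\div Z)=(R',\bD_\e Z)\,,
\]
where $R'$ is obtained from the $\Q_j\bS$ and $\Q_jP_1$ by a fixed bounded linear map. Since $P_0\in H^1_0(\Omega;X)$, we also have $-(P_0,\div Z)=(\nabla P_0,Z)$. Therefore
\begin{equation}\label{eq:error}
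(\bA_\e\bD_\e\check U,\bD_\e Z)-(\check P,\div Z)=-(R,\bD_\e Z)\qquad(Z\in\bV_\e)
\end{equation}
with $R=\bA_\e\bD_\e\Q U_0+(\nabla P_0,0)-\T^*\bF-\Q\bS+R'$. By the definition of $\bS$, on $\Omega\times\Yp$,
\begin{align*}
\T R={}&(\T\bA_\e-\bA_0)\T\bD_\e\Q U_0+\bA_0(\T\bD_\e\Q U_0-\bD_yU_0)+(\T\nabla P_0-\nabla P_0,0)\\
&-(\T\T^*\bF-\bF)-(\T\Q\bS-\bS)+\T R'\,.
\end{align*}
The first term is $O(\delta)$ in $L^2$, and the others are small by Lemma~\ref{lem:interp}. Thus $\T R$ is small.

\emph{Step 2: the divergence.} Let $\gamma=\div\check U$. By \eqref{eq:chain} and $\div_yU_0=0$, we have $\e\gamma=\e h_\e-\sum_j\Q_jU_{0,j}$. So $\T(\e\gamma)$ is small.

Next, let $b_{ij}=\Delta_y^{-1}(\partial_{y_j}U_{0,i}-\partial_{y_i}U_{0,j})$, with the periodic Laplacian. This field is skew-symmetric and bounded in $E(H^1_\#(Y;X))$, and $\sum_j\partial_{y_j}b_{ij}=U_{0,i}-\bar U_{0,i}$. Hence
\[
\Q U_{0,i}=\Q\bar U_{0,i}+\sum_j\big(\e\partial_j\Q b_{ij}-\Q_jb_{ij}\big)\,.
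\]
The field with components $\sum_j\partial_j\Q b_{ij}$ is solenoidal. Using $\div\bar U_0=h_0$, we obtain in $H^{-1}(\Omega;X)$
\begin{equation}\label{eq:gamma}
\gamma=h_\e-h_0-\div\mathcal G\,,\qquad\mathcal G_i=\Q\bar U_{0,i}-\bar U_{0,i}-\sum_j\Q_jb_{ij}\,.
\end{equation}
By Lemma~\ref{lem:interp}, $\T\mathcal G$ is small. In particular, $\|\gamma\|_{\e,*}\le C(\sqrt\e+\delta)$, and \eqref{eq:stability} yields
\begin{equation}\label{eq:strong}
\|\bD_\e\check U\|+\|\check P\|_\e\le C(\sqrt\e+\delta)\,.
\end{equation}
So far, the argument applies equally to the adjoint problems.

\emph{Step 3: duality.} Let $\bG\in E(L^2(\Yp;\bX))$ and $h\in L^2(\Oe;X)$ have norm at most one. Let $(Z_\e,\Pi_\e)$ solve the adjoint of \eqref{eq:Seps} with data $\T^*\bG$ and $h$. Let $(Z_0,\Pi_0,\Pi_1)$ solve the adjoint of \eqref{eq:S0} with data $\bG$ and the same $h$, extended by zero. By Proposition~\ref{prop:reg} and Steps 1 and 2, the functions $\bD_yZ_0$, $\nabla\Pi_0$ and $\Pi_1$ are bounded in $E$, and
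\[
\|\T\bD_\e Z_\e-\bD_yZ_0\|+\|\check\Pi\|_\e\le C(\sqrt\e+\delta)\,,\qquad\check\Pi\coloneqq\Pi_\e-\Pi_0-\e\Q\Pi_1\,.
\]
Test the adjoint problem with $\check U$ and \eqref{eq:error} with $Z_\e$. Together with \eqref{eq:gamma}, this gives
\begin{align*}
(\bG,\T\bD_\e\check U)-(h,\check P)&=-(R,\bD_\e Z_\e)-(\Pi_\e,\gamma)\\
&=-(R,\bD_\e Z_\e)-(\mathcal G,\nabla\Pi_0)-(\e\gamma,\Q\Pi_1)\\
&\qquad-(h_\e-h_0,\Pi_0)-(\check\Pi,\gamma)\,.
\end{align*}
After unfolding, each of the first three terms has the form \eqref{eq:pairing}. The fourth is at most $C\delta$. The fifth is at most $\|\check\Pi\|_\e\|\gamma\|_{\e,*}\le C(\e+\delta)$. Taking the supremum over $\bG$ and $h$, we conclude
\begin{equation}\label{eq:weakest}
\|\T\bD_\e\check U\|_{E^*}+\|\check P\|\le C(\e+\delta)\,.
\end{equation}
Since $\|\Q P_1\|\le C$, this gives the bound for $P_\e-P_0$. By \eqref{eq:pairing}, applied to $\T\phi$ with $\phi\in H^1_0(\Omega;X^d)$, it also gives $\|\check U\|_{H^{-1}(\Omega;X^d)}\le C(\e+\delta)$.

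\emph{Step 4: the interior estimate.} Let $\chi\in C_c^\infty(\omega')$ equal one near $\overline\omega$, where $\omega\Subset\omega'\Subset\Omega$. Test \eqref{eq:error} with $\chi Z$. As $\bA_\e$ acts pointwise in $x$, the pair $(\chi\check U,\chi\check P)$ solves \eqref{eq:Seps} with a right-hand side of norm at most
\[
C\big(\|R\|_{L^2(\omega')}+\|\check P\|+\e\|\bD_\e\check U\|\big)\le C(\e+\delta)\,.
\]
Its divergence is $\chi\gamma+\nabla\chi\cdot\check U$. By \eqref{eq:gamma}, the norm $\|\cdot\|_{\e,*}$ of this function is at most
\[
C\big(\delta+\|\mathcal G\|_{L^2(\omega')}+\|\e\gamma\|_{L^2(\omega')}+\|\check U\|_{H^{-1}}+\e\|\check U\|\big)\le C(\e+\delta)\,.
\]
So \eqref{eq:stability} gives $\|\bD_\e\check U\|_{L^2(\omega)}\le C_\omega(\e+\delta)$. Together with \eqref{eq:strong} and \eqref{eq:weakest}, this proves (b).

\emph{Step 5: proof of} (a). The identities \eqref{eq:error} and \eqref{eq:gamma} need no regularity in $x$. By Assumption~\ref{ass:psi}, the fields $\T M_\e$, $\T G_\e$, $\T a_\e$ and $\partial_t\T a_\e$ are bounded and converge locally in measure. Dominated convergence gives $\T\bA_\e\xi\to\bA_0\xi$ for those $\xi\in L^2(\Omega\times\Yp;\bX)$ for which $\sR^{-1}\sH^{-2}\xi_2$ is square integrable with values in $H^1(\R)$. These $\xi$ are dense and the operators are uniformly bounded, so the convergence holds for all $\xi$. The last assertion of Lemma~\ref{lem:interp} now shows $\|R\|+\|\gamma\|_{\e,*}\to0$, and \eqref{eq:stability} completes the proof.
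\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Step 1: removing the initial and boundary values.} Put $\ell_\e=\hat v_\e^\init+\hat v_\Ge-\hat v_\Ge(0)$. Then \eqref{eq:weak} is equivalent to \eqref{eq:Peps} for $\hat v_\e-\ell_\e$ with data
\[
F_\e-M_\e\partial_t\ell_\e-G_\e D_\e\ell_\e\,,\qquad-a_\e D_\e\ell_\e\,,\qquad g_\e-g_\e(0)\,.
\]
Likewise, \eqref{eq:limit} is equivalent to the two-scale version for $\hat v_0-\hat v_0^\init$ with data
\[
F\coloneqq F_0-G_0D_y\hat v_0^\init\,,\qquad\Xi\coloneqq-a_0D_y\hat v_0^\init\,,\qquad g_0-g_0(0)\,.
\]
So Lemma~\ref{lem:apriori} gives unique solvability.

In $H^1(0,T;L^2(\Omega;H^1(\Yp)))$, the norm of $\T\ell_\e-\hat v_0^\init$ is at most $C(\e+\delta_\e^{\mathrm{data}})$. Hence the first two $\e$-scaled data differ from $\T^*F$ and $\T^*\Xi$, in the norms of Lemma~\ref{lem:apriori}, by $O(\e+\delta_\e)$ in case (b). In case (a) they differ by $o(1)$, by dominated convergence. By that lemma, we may replace them by $\T^*F$ and $\T^*\Xi$.

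\emph{Step 2: the initial stress.} Extending $\Xi$ by zero to $t<0$ creates a jump, which does not belong to $H^{1/2}(\R)$. We remove it as follows. Write $\Xi(0)=(\Xi^1,\sigma)$, where $\sigma$ is the part that multiplies $\partial_y\varphi$. The definition of $L_0$ gives
\[
\sigma=-2\mu\,\Psi_0^\top\sym\big(\partial_yu^\init\,\Psi_0^{-1}\big)\Psi_0^{-\top}\Big|_{t=0}\,.
\]
In case (b), we may assume $\kappa<\frac12$, and then $\sigma\in H^1(\Omega;H^\kappa(\Yp))$. In case (a), we approximate $\sigma$ in $L^2(\Omega\times\Yp)$ by such functions. This adds a time-independent term to $\Xi$. By Lemma~\ref{lem:apriori}, its effect on both solutions is arbitrarily small, uniformly in $\e$.

Let $\sigma_1(t)=e^{t\Delta}\sigma$, with the Dirichlet Laplacian on $\Yp$. The map $\sigma\mapsto\sigma_1$ is bounded from $L^2(\Yp)$ to $L^2(0,\infty;H^1_0(\Yp))$. Put
\[
F'=F+\Xi^1-\div_y\sigma_1\,,\qquad\Xi'=\Xi-\Xi(0)+(0,\sigma-\sigma_1)\,,
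\]
with the divergence taken row by row. Then $(F',\varphi)+(\Xi',D_y\varphi)=(F,\varphi)+(\Xi,D_y\varphi)$ for all $\varphi\in H^1(\Yp)^d$. Thus neither the $\e$-scaled problem nor the limit problem changes if we use $(F',\Xi')$.

Extend $F'$ by zero outside $(0,T)$, continue $\Xi$ constantly for $t>T$, and set $\Xi'=0$ for $t<0$. Then $e^{-\lambda t}\Xi'$ belongs to $H^{1/2}(\R)$ as a function of time. For the part $\Xi-\Xi(0)$ this is clear, since it even lies in $H^1(\R)$ after multiplication by $e^{-\lambda t}$. For the other part, expand $\sigma$ in Dirichlet eigenfunctions. For an eigenvalue $m$, the function $e^{-\lambda t}(1-e^{-mt})$ on $t>0$ has Fourier transform $m/(z(z+m))$ with $z=\lambda+i\tau$, and
\[
\int_\R\frac{|z|\,m^2}{|z|^2|z+m|^2}\dd\tau\le C\log(2+m)\le C_\kappa(1+m)^\kappa\,.
\]
As $H^\kappa(\Yp)$ is the domain of $(-\Delta)^{\kappa/2}$ for $\kappa<\frac12$, the claim follows. Hence
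\[
\bF\coloneqq\sH\big(e^{-\lambda t}F',\ \sR(e^{-\lambda t}\Xi')\big)
\]
belongs to $L^2(\Omega\times\Yp;\bX)$. In case (b) it belongs to $H^1(\Omega;L^2(\Yp;\bX))\subset E$.

\emph{Step 3: identification.} Let $h_\e=e^{-\lambda t}\partial_tg_\e$ and $h_0=e^{-\lambda t}\partial_tg_0$ on $(0,T)$, extended by zero in time. Let $(U_\e,P_\e)$ and $(U_0,P_0,P_1)$ be as in Proposition~\ref{prop:error}. In both problems, put $u=(\partial_t+\lambda)^{-1}U$. By \eqref{eq:link}, $u$ and the pressures $\sH^{-1}P$ satisfy the equations of Step 1 for a.e.~$t\in\R$, with $\partial_t+\lambda$ in place of $\partial_t$ and the extended data multiplied by $e^{-\lambda t}$.

For $t<0$, the data and $G$ vanish and $M$ is constant in time. Testing with $u$ on $(-\infty,0)$ gives $u=0$ for $t\le0$. By uniqueness, $e^{\lambda t}u$ and $e^{\lambda t}\sH^{-1}P$ coincide on $(0,T)$ with the solutions from Steps 1 and 2.

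The function $\bD U$ controls $u$ in $H^1(\R)$ and $Du$ in $L^2(\R)$, pointwise in space. Moreover, $\delta\le C\delta_\e$ by \eqref{eq:Adelta}, and $H^1\subset E$. All assertions now follow from Proposition~\ref{prop:error}.
\end{proof}

\section{Back-transformation of the error estimates}\label{sec:back}
Define $v_0$ by $v_0(t,x,\psi_0(t,x,y))=(B_0\hat v_0)(t,x,y)$, so that $v_0$ vanishes outside $\Yp(t,x)$. The Darcy velocity is $v=\int_Yv_0\dd y=\int_\Yp\Psi_0\hat v_0\dd y$.

\begin{thm}[Error estimates in the moving domain]\label{thm:physical}
Under the assumptions of Theorem~\ref{thm:main}(b),
\begin{align*}
\|\T\tilde v_\e-v_0\|_{L^\infty(0,T;L^2(\Omega\times Y))}&\le C(\sqrt\e+\delta_\e)\,,\\
\|\tilde v_\e-v\|_{L^\infty(0,T;H^{-1}(\Omega))}+\Big(\int_0^T\!\!\int_{\Oe(t)}|q_\e-q|^2\dd x\dd t\Big)^{1/2}&\le C(\e+\delta_\e)\,.
\end{align*}
\end{thm}
\begin{proof}
Let $\alpha,\alpha'\colon\Omega\times Y\to\R^d$ be maps whose image measures are bounded by a constant times Lebesgue measure. Then
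\begin{equation}\label{eq:comp}
\|\phi\circ\alpha-\phi\circ\alpha'\|\le C\|\alpha-\alpha'\|_\infty\|\nabla\phi\|\qquad(\phi\in H^1(\R^d))\,.
\end{equation}
This follows from the inequality $|\phi(z)-\phi(z')|\le C|z-z'|(\mathcal M(z)+\mathcal M(z'))$, where $\mathcal M$ is the maximal function of $|\nabla\phi|$. We fix $t$ and apply \eqref{eq:comp} to the maps
\[
\alpha_0=x\,,\qquad\alpha_1=\psi_\e(t,\e(k+y))\,,\qquad\alpha_2=\e(k+\psi_0(t,x,y))\qquad(x\in Y_k)
\]
and to $\alpha_3=\e(k+y)$. They satisfy $|\alpha_1-\alpha_0|+|\alpha_1-\alpha_3|\le C\e$ and $|\alpha_1-\alpha_2|\le\e\delta_\e$.

With $\phi=q(t)\in H^1_0(\Omega)$ we get $\|q\circ\psi_\e-q\|\le C\e\|\nabla q\|$. So the pressure bound follows from \eqref{eq:main2}. For $\phi\in H^1_0(\Omega)^d$,
\[
\int_\Omega\tilde v_\e\cdot\phi\dd x=(\T\Psi_\e\,\T\hat v_\e,\phi\circ\alpha_1)=(\T\hat v_\e,\Psi_0^\top\phi)+O(\e+\delta_\e)\|\nabla\phi\|\,.
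\]
Since $\Psi_0$ is Lipschitz in $x$, the $H^{-1}$-bound follows from \eqref{eq:main3}.

For the first estimate, let $w_\e$ be the zero extension of $v_\e-v_\Ge$. For a.e.~$t$, Assumption~\ref{ass:data}, Lemma~\ref{lem:apriori} and \eqref{eq:main1} give
\[
\|\tilde v_\e-w_\e\|\le C\e\,,\qquad\|D_\e w_\e\|\le C\,,\qquad\|w_\e\circ\alpha_1-B_0\hat v_0\|\le C(\sqrt\e+\delta_\e)\,.
\]
By Proposition~\ref{prop:reg}, $\hat v_0$ is bounded in $E$ uniformly in $t$. So \eqref{eq:layer} and the last inequality show that the norm of $w_\e$ on $\{r_1<\e\}$ is at most $C(\sqrt\e+\delta_\e)$. Take $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$, $\chi=1$ on $\{r_1\ge\e\}$ and $|\nabla\chi|\le C/\e$. Then \eqref{eq:comp} for $\phi=\chi w_\e$ gives $\|w_\e\circ\alpha_1-w_\e\circ\alpha_2\|\le C(\sqrt\e+\delta_\e)$. Finally, $w_\e\circ\alpha_2=(\T w_\e)(x,\psi_0(t,x,y))$, and we change variables in $y$.
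\end{proof}

\section{Optimality of the rates}\label{sec:sharp}
\begin{thm}[Lower bounds]\label{thm:sharp}
Let $\Omega$ and $\Yp$ be as in Section~\ref{sec:problem}, and let $\psi_\e=x$, $v_\Ge=0$ and $p_{\mathrm b,\e}=0$. For each of the following two statements, there are smooth data which satisfy Assumptions~\ref{ass:data} and~\ref{ass:reg} with $\delta_\e=0$ and for which the statement holds for all small $\e$:
\begin{enumerate}
\item[(a)] $\|\T v_\e-v_0\|_{L^2((0,T)\times\Omega\times\Yp)}\ge c\sqrt\e$;
\item[(b)] $\|q_\e-q\|_{L^2((0,T)\times\Oe)}\ge c\e$.
\end{enumerate}
\end{thm}
\begin{proof}
Our limit data will not depend on $x$. Then $q=0$, and $(v_0,q_1)$ solves the periodic Stokes problem in $\Yp$.

(a) Take a small ball $B\subset Y^*_\#$ centred in the interior of the face $\{y_1=0\}$, and put $B_+=B\cap Y$. Choose $\vartheta\in C_c^\infty(B)$ with $\vartheta=y_1\vartheta_0(y_2,\dots,y_d)$ near the face, where $\vartheta_0\not\equiv0$. With $\nabla^\perp=(\partial_2,-\partial_1,0,\dots,0)$, put
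\[
\varphi=\nabla^\perp\vartheta\,,\qquad v^\init=\nabla^\perp(y_1\vartheta)\,.
\]
Extend $v^\init$ periodically and take $v_\e^\init=v^\init(\cdot/\e)$ and $f_\e=0$. For $\beta\in C_c^\infty(0,T)$ and solenoidal $u$, define
\[
j_u(t)=\int_{B_+}\partial_tu\cdot\varphi+2\mu\nabla^{\mathrm s}u:\partial_y\varphi\dd y\,,\qquad\mathcal I(u)=\int_0^T\beta j_u\dd t\,.
\]
The symmetric field $S=\nabla^{\mathrm s}\varphi-(\partial_1\varphi_1)I$ satisfies $Se_1=0$ on the face. Since $\div u=0$, we have $\nabla^{\mathrm s}u:\partial_y\varphi=\partial_yu:S$. So we can integrate by parts in $t$ and $y$ without boundary terms, and obtain
\[
|\mathcal I(u)|\le C\|u\|_{L^2((0,T)\times\Yp)}\,.
\]

At least $c\e^{1-d}$ cells $Y_k\subset\Omega$ have their neighbour $Y_{k-e_1}$ outside $\Omega$. For these, $\varphi(\cdot/\e-k)|_\Omega$ is a solenoidal element of $V_\e$. Hence \eqref{eq:weak} gives $\mathcal I(\T v_\e(\cdot,x,\cdot))=0$ for $x\in Y_k$.

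On the other hand, $v^\init$ is smooth, solenoidal and supported away from the walls. It therefore lies in the domain of the periodic Stokes operator, and $\partial_tv_0(0)=\mu\Delta v^\init$. Thus $j_{v_0}$ is continuous, and
\[
j_{v_0}(0)=-\int_{B\cap\{y_1=0\}}2\mu(\nabla^{\mathrm s}v^\init)e_1\cdot\varphi=-2\mu\int\vartheta_0^2\ne0\,.
\]
Choose $\beta$ with $\mathcal I(v_0)\ne0$. Each of the above cells then contributes at least $c\e^d$ to the squared error, which proves (a).

(b) Take $v_\e^\init=0$ and $f_\e=e_i$. We claim that $q_1\not\equiv0$ for some $i$. Suppose that $q_1\equiv0$. Since $\div_yv_0=0$, the field $v_0$ then solves the heat equation with source $e_i$ componentwise. So $v_0=ue_i$, where $u>0$ in $Y^*_\#$ for $t>0$ by the strong maximum principle, and $u=0$ elsewhere. Incompressibility gives $\partial_{y_i}u=0$, so the characteristic function of $Y^*_\#$ does not depend on $y_i$. This cannot hold for every $i$, because $0<|\Yp|<1$.

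For these data, no replacement is made in Steps 1 and 2 of the proof of Theorem~\ref{thm:main}. Hence Proposition~\ref{prop:error}(b) gives $\int_0^T\|q_\e-\e\Q q_1\|_\e^2\dd t\le C\e$. By Poincar\'e's inequality, $\|\pi-\pi^\flat\|\le C\e\|\pi\|_\e$ for every $\pi\in L^2(\Oe)$. On the inner cells, $\Q q_1=q_1(t,\cdot/\e)$ has zero cell means. Therefore, in $L^2((0,T)\times\Oe)$,
\[
\|q_\e\|\ge\|q_\e-q_\e^\flat\|\ge c\e\|q_1\|_{L^2((0,T)\times\Yp)}-C\e^{3/2}\,.\qedhere
\]
\end{proof}

\end{document}
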